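\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\dc}{\delta_{\chi}}

\title{The Smallest Positive Chromatic Threshold of a Hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic threshold of an $r$-uniform hypergraph $F$ is the infimum of the reals $c\ge0$ such that the $F$-free hypergraphs $H$ of minimum degree at least $c\binom{|V(H)|}{r-1}$ have bounded chromatic number. Balogh and Lenz proved that a large class of hypergraphs have threshold at least $(r-1)!\,r^{-2r+2}$. Gishboliner and Wei recently characterized the hypergraphs with positive threshold, with a lower bound that tends to zero as $F$ grows. We prove that for every $r\ge3$, every positive chromatic threshold is at least
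\[
\lambda_r=\frac{(r-1)!}{(r^2-r+r^{2-r})^{r-1}},
\]
and that this value is attained. For $r=3$ it equals $18/361$ and is attained by the expansion of the wheel with five spokes. We also determine the chromatic threshold of the $r$-uniform expansion of $K_{r+1}$, which is $6/49$ for $r=3$. The construction is based on the action of a large cyclic group on a complex sphere.
\end{abstract}

\section{Introduction}\label{sec:intro}

Triangle-free graphs can have arbitrarily large chromatic number, and in 1973 Erd\H{o}s and Simonovits~\cite{ES} asked how large the minimum degree of such graphs can be. A construction of Hajnal, given in~\cite{ES}, has $n$ vertices and minimum degree $(1/3-o(1))n$. Thomassen~\cite{Tho} proved that the constant $1/3$ is best possible. The same question can be asked for any forbidden graph or hypergraph.

\begin{defi}
An \emph{$r$-graph} is an $r$-uniform hypergraph. The \emph{minimum degree} $\delta(H)$ of an $r$-graph $H$ is the least number of edges through a vertex. The \emph{chromatic number} $\chi(H)$ is the least number of colors in a vertex coloring with no monochromatic edge. The \emph{chromatic threshold} $\dc(F)$ of an $r$-graph $F$ is the infimum of the reals $c\ge0$ such that the $F$-free $r$-graphs $H$ with $\delta(H)\ge c\binom{|V(H)|}{r-1}$ have bounded chromatic number.
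\end{defi}

Building on work of \L{}uczak and Thomass\'e~\cite{LT} and of Lyle~\cite{Lyle}, Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris~\cite{ABGKM} determined the chromatic threshold of every graph. Their theorem exhibits a gap: a graph has threshold zero if it is near-acyclic, and threshold at least $1/3$ otherwise. Balogh, Butterfield, Hu, Lenz, and Mubayi~\cite{BBHLM} began the study of hypergraphs and asked which $r$-graphs have threshold zero. We need some definitions to describe what is known.

\begin{defi}
A \emph{cycle of length $t\ge2$} consists of distinct vertices $x_1,\dots,x_t$ and distinct edges $e_1,\dots,e_t$ with $x_i,x_{i+1}\in e_i$, where indices are taken modulo $t$. A \emph{hyperforest} is an $r$-graph without cycles, and its components are \emph{hypertrees}. An \emph{$r$-partition} of an $r$-graph is a coloring with $r$ colors in which every edge receives all the colors.
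\end{defi}

\begin{defi}
Suppose that $V(F)=V_1\cup\dots\cup V_r$ is a partition such that $F[V_1]$ is a hyperforest and every edge not inside $V_1$ has one vertex in each $V_i$. The $r$-graph $F$ is \emph{unifoliate $r$-partite}~\cite{BL} if it has such a partition in which the edges of any cycle with exactly one edge in $F[V_1]$ meet at least two components of $F[V_1]$.

The $r$-graph $F$ is \emph{monochromatic-tree-neighborhood $r$-partite}, or \emph{MTN $r$-partite}~\cite{GW}, if it has such a partition in which every component $T$ of $F[V_1]$ has an $r$-partition with the following property. For each $u\notin V_1$, all vertices of $T$ that share an edge with $u$ have the same color.
\end{defi}

Balogh and Lenz~\cite{BL} proved for $r\ge3$ that $\dc(F)\ge(r-1)!\,r^{-2r+2}$ if $F$ is not unifoliate $r$-partite, and that $\dc(F)=0$ under a stronger form of the unifoliate condition. They left open both the characterization of threshold zero and the sharp constant. The first question was recently settled by Gishboliner and Wei, whose condition lies between the two conditions of~\cite{BL}.

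\begin{thm}[{\cite[Theorem 1.7]{GW}}]\label{thm:GW}
An $r$-graph $F$ satisfies $\dc(F)=0$ if and only if it is MTN $r$-partite.
\end{thm}

The positive lower bound proved in~\cite{GW} is exponentially small in $|V(F)|$. These results therefore do not show that the positive thresholds of $r$-graphs are bounded away from zero. We prove that they are, and we find the exact size of the gap. Set
\[
\lambda_r=\frac{(r-1)!}{(r^2-r+r^{2-r})^{r-1}}
\qquad\text{and}\qquad
\kappa_r=\frac{(r-1)!\,r^{r-2}}{(r^2-r+1)^{r-1}}.
\]
Both expressions equal $1/3$ for $r=2$, while $\lambda_3=18/361$ and $\kappa_3=6/49$. Our main theorem is as follows.

\begin{thm}\label{thm:main}
Fix $r\ge3$. Every $r$-graph $F$ that is not MTN $r$-partite satisfies $\dc(F)\ge\lambda_r$. Moreover, there is an $r$-graph $F$ that is not unifoliate $r$-partite and satisfies $\dc(F)=\lambda_r$.
\end{thm}

By Theorems~\ref{thm:GW} and~\ref{thm:main}, \emph{the smallest positive chromatic threshold of an $r$-graph is exactly $\lambda_r$}. This consequence is the only place where Theorem~\ref{thm:GW} is used. Since MTN $r$-partite $r$-graphs are unifoliate $r$-partite \cite[Proposition 1.8]{GW}, it also follows that $\lambda_r$ is the optimal constant in the theorem of Balogh and Lenz.

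The extremal examples come from graphs.

\begin{defi}
The \emph{expansion} $G^+$ of a graph $G$ is the $r$-graph obtained by adding $r-2$ new vertices to each edge, with different edges receiving disjoint sets of vertices. A \emph{forest partition} of $G$ is a partition $V(G)=V_1\cup\dots\cup V_r$ in which $G[V_1]$ is a forest and $V_2,\dots,V_r$ are independent. It is \emph{thin} if the non-isolated vertices of $G[V_1]$ can be split into independent sets $X$ and $Y$ so that no vertex of $V_3\cup\dots\cup V_r$ has neighbors in both $X$ and $Y$.
\end{defi}

\begin{thm}\label{thm:exp}
Fix $r\ge3$ and let $G$ be a graph with $\chi(G)=r+1$.
\begin{itemize}
\item[(a)] If $G$ has no forest partition, then $\dc(G^+)=r!/r^r$.
\item[(b)] If $G$ has a forest partition, then $\dc(G^+)\le\kappa_r$. Equality holds for $G=K_{r+1}$.
\item[(c)] If $G$ has a thin forest partition, then $\dc(G^+)\le\lambda_r$. Equality holds if every edge of $G$ lies in a triangle.
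\end{itemize}
\end{thm}

For an example of equality in (c), take two copies of $K_{r+1}$ that share exactly two vertices $o$ and $u$. Delete an edge $ox$ from the first copy and an edge $oy$ from the second, where $x,y\ne u$, and add the edge $xy$. Call the resulting graph $G_r$. The graph $G_3$ is the wheel with five spokes.

The number $18/361$ occurs already in~\cite{BBHLM}, as a lower bound for a particular forbidden family containing $K_4^+$, obtained from a Kneser hypergraph. Our construction has the overall shape of Hajnal's, as do those in~\cite{BBHLM,BL,GW,LT}. The use of a $\mathbb Z_p$-action to bound the chromatic number of a hypergraph goes back to Alon, Frankl, and Lov\'asz~\cite{AFL}. Defining adjacency by the argument of a complex inner product is an idea of Liu, Reiher, Sharifzadeh, and Staden~\cite{LRSS} from Ramsey--Tur\'an theory. We take a prime $p$ much larger than $r$ and use $r$ almost equally spaced points of an orbit. This gives the optimal density for every $r$, prime or not, and for forbidden hypergraphs of every size.

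For graphs there is a second gap above $1/3$. We do not know whether the same is true here.

\begin{problem}
For $r\ge3$, is $\lambda_r$ an isolated point of the set of chromatic thresholds of $r$-graphs? Which $r$-graphs attain it?
\end{problem}

Section~\ref{sec:lower} contains the construction and all the lower bounds. In Section~\ref{sec:upper} we prove the upper bounds in Theorem~\ref{thm:exp} and complete the proof of Theorem~\ref{thm:main}. Throughout, $r\ge3$ is fixed.

\section{Construction for the lower bounds}\label{sec:lower}

We first build an $r$-graph of large chromatic number on a complex sphere, and then add vertices to raise the minimum degree. Let $k$ be a positive integer and $p>r$ a prime. Put $\zeta=e^{2\pi i/p}$ and $d=kp$, and let $\mathbb S$ be the unit sphere of $\mathbb C^d$. We use a standard form of the Borsuk--Ulam theorem for $\mathbb Z_p$.

\begin{thm}\label{thm:BU}
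For every continuous $f:\mathbb S\to\mathbb R^k$ there is $x\in\mathbb S$ with $f(x)=f(\zeta x)=\dots=f(\zeta^{p-1}x)$.
\end{thm}

Indeed, otherwise we could project $(f(\zeta^jx))_{j\in\mathbb Z_p}$ onto the orthogonal complement of the diagonal in $(\mathbb R^k)^p$ and normalize. This would give an equivariant map from $\mathbb S$ to a sphere of smaller dimension. Both actions are free because $p$ is prime, and Dold's theorem~\cite{Dold} says that no such map exists.

\begin{defi}
Put $a_j=\lfloor jp/r\rfloor$ for $0\le j<r$, and let $0<\theta<|1-\zeta|/2$. Choose a finite set $P\subseteq\mathbb S$ such that every point of $\mathbb S$ is within distance $\theta$ of $P$. The $r$-graph $B_0$ has vertex set $P$, and $\{y_0,\dots,y_{r-1}\}$ is an edge if there is $x\in\mathbb S$ with
\begin{equation}\label{eq:edge}
\|y_j-\zeta^{a_j}x\|\le\theta\qquad\text{for all }0\le j<r.
\end{equation}
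By the bound on $\theta$, points satisfying \eqref{eq:edge} are automatically distinct.
\end{defi}

\begin{lemma}\label{lem:chrom}
$\chi(B_0)>k$.
\end{lemma}

\begin{proof}
Partition $P$ into at most $k$ nonempty classes $P_i$, and apply Theorem~\ref{thm:BU} to the functions $f_i(x)=\operatorname{dist}(x,P_i)$. For the resulting point $x$, some $i$ has $f_i(x)\le\theta$. Then $f_i(\zeta^{a_j}x)\le\theta$ for all $j$, so $P_i$ contains an edge.
\end{proof}

Short cycles are removed by a well-known random argument; see~\cite{NR} and \cite[Lemma 2.1]{GW}.

\begin{lemma}\label{lem:girth}
For every $L$ there are an $r$-graph $B$ with $\chi(B)>k$ and no cycle of length at most $L$, and a map $\psi:V(B)\to P$ that sends every edge of $B$ onto an edge of $B_0$.
\end{lemma}

\begin{proof}
Replace each vertex of $B_0$ by $m$ copies, where $m$ is large, and let $\psi$ be the projection. Keep each edge of the blowup independently with probability $m^{1-r+1/(2L)}$. The expected number of cycles of length at most $L$ is $O(m^{1/2})$, so with high probability there are fewer than $m$ of them.

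Given an edge of $B_0$, choose a subset of size at least $m/k$ in each of its $r$ fibers. These subsets span at least $k^{-r}m^{1+1/(2L)}$ edges in expectation, and there are $2^{O(m)}$ choices. By Chernoff's bound, with high probability every choice spans more than $m$ edges.

Fix an outcome with both properties and delete an edge from each short cycle to obtain $B$. Given a $k$-coloring of $B$, color each vertex of $B_0$ with a most frequent color in its fiber. By Lemma~\ref{lem:chrom} some edge of $B_0$ is monochromatic, and at least one monochromatic edge above it survives in $B$.
\end{proof}

For $0<\rho\le1$, let
\[
\tau(\rho)=\frac{(r-1)!\,\rho}{(r-1+\rho)^{r-1}},
\]
so that $\tau(r^{1-r})=\lambda_r$, $\tau(1/r)=\kappa_r$, and $\tau(1)=r!/r^r$.

\begin{defi}
Let $s\in\{0,\dots,r-1\}$, let $k$ and $L\ge r$ be positive integers, and let $0<\epsilon<1/(4r^2)$. For large $n$ we define an $n$-vertex $r$-graph $H=H(s,k,L,\epsilon,n)$.

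The parameters are chosen in the following order. Choose $0<\eta<\pi/r$ so that a standard complex Gaussian $z$ satisfies
\[
\mathbb P\big(|z|\ge\eta\text{ and }|\arg z|\le\pi/r-\eta\big)\ge 1/r-\epsilon .
\]
Choose a prime $p>\max\{r,2\pi L/\eta\}$, which determines $d$. Choose $\Lambda$ so that a standard Gaussian vector $g\in\mathbb C^d$ satisfies $\mathbb P(\|g\|>\Lambda)\le\epsilon$. Finally choose $0<\theta<|1-\zeta|/2$ with $2L\theta\Lambda\le\eta\sin\eta$, and take $B$ and $\psi$ from Lemma~\ref{lem:girth}.

Say that $g\in\mathbb C^d$ \emph{accepts} $v\in V(B)$ if
\[
\|g\|\le\Lambda,\qquad|\langle\psi(v),g\rangle|\ge\eta,\qquad|\arg\langle\psi(v),g\rangle|\le\pi/r-\eta ,
\]
where the inner product is linear in its first argument. Since $\psi(v)$ is a unit vector, a standard Gaussian vector accepts $v$ with probability at least $1/r-2\epsilon$.

Put $\rho=r^{-s}$ and $c=1/(r-1+\rho)$. The vertex set of $H$ is $W_1\cup\dots\cup W_r$, where $|W_i|=\lfloor cn\rfloor$ for $i\ge2$, and $W_1$ is the disjoint union of $V(B)$ and a set $D$. Thus $|D|=\rho cn-O(1)$. Assign a vector $g_u\in\mathbb C^d$ to each $u\in W_2\cup\dots\cup W_{s+1}$, so that each $v\in V(B)$ is accepted by at least $(1/r-3\epsilon)|W_i|$ of the vectors in each of these classes $W_i$. As $B$ does not depend on $n$, independent Gaussian vectors have this property with high probability. The edges of $H$ are
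\begin{itemize}
\item the edges of $B$;
\item all sets $\{v,u_2,\dots,u_r\}$ with $v\in D$ and $u_i\in W_i$;
\item all sets $\{v,u_2,\dots,u_r\}$ with $v\in V(B)$ and $u_i\in W_i$ such that $g_{u_i}$ accepts $v$ for every $2\le i\le s+1$.
\end{itemize}
\end{defi}

\begin{lemma}\label{lem:degree}
For large $n$ we have $\chi(H)>k$ and $\delta(H)\ge(1-4r^2\epsilon)\,\tau(r^{-s})\binom n{r-1}$.
\end{lemma}

\begin{proof}
The first statement holds because $B\subseteq H$. Up to an error of $o(n^{r-1})$, vertices of $D$ have degree $(cn)^{r-1}$, vertices of $W_2\cup\dots\cup W_r$ have degree at least $\rho(cn)^{r-1}$, and vertices of $B$ have degree at least
\[
(1/r-3\epsilon)^s(cn)^{r-1}\ge(1-3r^2\epsilon)\rho(cn)^{r-1}.
\]
The lemma follows since $\rho(cn)^{r-1}\ge\tau(\rho)\binom n{r-1}$.
\end{proof}

The next lemma is the reason for the choice of parameters. An edge of $B_0$ differs from a regular $r$-gon by an error in phase, of order $1/p$, and an error in position, of order $\theta$. Only the second has to be small in terms of the dimension.

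\begin{lemma}\label{lem:tree}
Every hypertree $T\subseteq H[W_1]$ with at most $L$ vertices has an $r$-partition $\phi$ such that, for each $u\in W_2\cup\dots\cup W_{s+1}$, all vertices of $T$ that share an edge of $H$ with $u$ have the same color.
\end{lemma}

\begin{proof}
We may assume that $T$ has an edge, so $T\subseteq B$. For each edge $e$ of $T$, label its vertices $v$ by the numbers $j_e(v)\in\{0,\dots,r-1\}$ that their images have in \eqref{eq:edge}. Since $T$ has no cycles, there is a map $\phi:V(T)\to\mathbb Z_r$ with
\[
\phi(w)-\phi(v)\equiv j_e(w)-j_e(v)\pmod r\qquad\text{whenever }v,w\in e\in E(T).
\]
This map is an $r$-partition. If $v,w\in e$ have labels $j,j'$, then
\[
\|\psi(w)-\zeta^{a_{j'}-a_j}\psi(v)\|\le2\theta
\qquad\text{and}\qquad
\Big|\frac{a_{j'}-a_j}{p}-\frac{j'-j}{r}\Big|<\frac1p .
\]
Now let $v,w$ be any two vertices of $T$, and put $\beta=2\pi(\phi(w)-\phi(v))/r$. Adding these errors along the path from $v$ to $w$ gives an angle $\alpha$ with $\|\psi(w)-e^{i\alpha}\psi(v)\|\le2L\theta$. Modulo $2\pi$, this angle differs from $\beta$ by at most $2\pi L/p<\eta$.

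Suppose that $v$ and $w$ both share an edge with $u$, so that $g_u$ accepts both. Put $z=\langle\psi(v),g_u\rangle$ and $z'=\langle\psi(w),g_u\rangle$. Then
\[
|z'-e^{i\alpha}z|\le2L\theta\Lambda\le|z|\sin\eta ,
\]
so the angle between $z'$ and $e^{i\alpha}z$ is at most $\eta$. Hence $\beta$ differs from $\arg z'-\arg z$ by less than $2\eta$ modulo $2\pi$. But $|\arg z'-\arg z|\le2\pi/r-2\eta$. Thus $\beta$ is at distance less than $2\pi/r$ from a multiple of $2\pi$, which forces $\phi(v)=\phi(w)$.
\end{proof}

\begin{lemma}\label{lem:lower}
The following lower bounds hold.
\begin{itemize}
\item[(i)] If $F$ is not MTN $r$-partite, then $\dc(F)\ge\lambda_r$.
\item[(ii)] $\dc(K_{r+1}^+)\ge\kappa_r$.
\item[(iii)] If a graph $G$ has no forest partition, then $\dc(G^+)\ge r!/r^r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be at least $r$ and at least the number of vertices of the forbidden $r$-graph. As $k$ and $\epsilon$ are arbitrary in Lemma~\ref{lem:degree}, it suffices to show that $H$ contains no copy of that $r$-graph, where $s=r-1$ in (i), $s=1$ in (ii), and $s=0$ in (iii). Recall that $H[W_1]$ has no cycle of length at most $L$, and that every other edge of $H$ has one vertex in each $W_i$.

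(i) If $F\subseteq H$, then by Lemma~\ref{lem:tree} the sets $V_i=V(F)\cap W_i$ show that $F$ is MTN $r$-partite.

(ii) Suppose that $K_{r+1}^+\subseteq H$, and consider the $r+1$ vertices of the original clique. Each $W_i$ with $i\ge2$ contains at most one of them. The class $W_1$ contains at most two, since three would give a cycle of length three in $H[W_1]$. So exactly two, say $x$ and $y$, lie in $W_1$, and one, say $u$, lies in $W_2$. Now $x$ and $y$ lie in an edge $e\subseteq W_1$ and both share an edge with $u$. This contradicts Lemma~\ref{lem:tree} for the hypertree consisting of $e$.

(iii) If $G^+\subseteq H$, then the sets $V(G)\cap W_i$ form a forest partition of $G$.
\end{proof}

\section{Expansions of graphs with a forest partition}\label{sec:upper}

In this section we show that the construction is optimal. Fix a graph $G$ with $\chi(G)=r+1$ and a forest partition $V_1,\dots,V_r$, and put $f=|V(G^+)|$. Let $X,Y$ be a bipartition of the non-isolated vertices of $G[V_1]$ into independent sets. Fix $h\in\{1,r-1\}$ and assume that
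\begin{equation}\label{eq:thin}
\text{no vertex of a class $V_i$ with $i>h+1$ has neighbors in both $X$ and $Y$.}
\end{equation}
This is no restriction when $h=r-1$, and it can be arranged with $h=1$ when the partition is thin.

\begin{defi}
Let $H$ be an $r$-graph on $n$ vertices. A pair of vertices is \emph{heavy} if it lies in more than $fn^{r-3}$ edges. Let $\Gamma$ be the graph of heavy pairs. We write $N(v)$ for the neighborhood of $v$ in $\Gamma$, and $N(O)=\bigcap_{v\in O}N(v)$.
\end{defi}

A heavy pair lies in an edge that avoids any $f$ other prescribed vertices. So heavy pairs can be extended greedily to the edges of an expansion. In particular, $G\subseteq\Gamma$ implies $G^+\subseteq H$.

We use three standard results. Zykov's theorem~\cite{Zykov} states that a $K_{q+1}$-free graph on $m$ vertices contains at most $(m/q)^q$ copies of $K_q$. The other two are Szemer\'edi's regularity lemma and the counting lemma; see~\cite{KS}. Recall that a pair of vertex sets is \emph{$\xi$-regular} if passing to subsets of relative size at least $\xi$ changes its edge density by at most $\xi$.

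\begin{thm}\label{thm:reg}
For every $\xi>0$ there is $M$ such that every graph on $n\ge M$ vertices has a vertex partition $U_0,U_1,\dots,U_m$ with $1/\xi\le m\le M$, $|U_0|\le\xi n$, and $|U_1|=\dots=|U_m|$, in which all but at most $\xi m^2$ pairs $(U_i,U_j)$ with $1\le i<j\le m$ are $\xi$-regular.
\end{thm}

\begin{thm}\label{thm:count}
For every graph $J$ and all $\sigma,\sigma'>0$ there are $\xi,\alpha>0$ and $\ell_0$ with the following property. Let $U_1,\dots,U_q$ be disjoint sets of size $\ell\ge\ell_0$ in a graph, which are pairwise $\xi$-regular with density at least $\sigma$. Fix a proper $q$-coloring of $J$, and give each vertex $u$ of color $i$ a target set in $U_i$ of size at least $\sigma'\ell$. Then at least $\alpha\ell^{|V(J)|}$ embeddings of $J$ send every vertex into its target set.
\end{thm}

\begin{lemma}\label{lem:events}
For every $0<a\le1$ there are $t$ and $b>0$, depending only on $a$ and $f$, such that among any $t$ events of probability at least $a$, some $f$ have an intersection of probability at least $b$.
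\end{lemma}

\begin{proof}
Take $t=\lceil2f/a\rceil$. With probability at least $(at-f)/t\ge a/2$, at least $f$ of the events occur. So $b=a/\big(2\binom tf\big)$ works.
\end{proof}

To embed the forest we use the covering of edges by a sparse digraph from \cite[Lemma 3.6]{GW}, together with averaging.

\begin{lemma}\label{lem:forest}
Let $T$ be a hyperforest with at most $f$ vertices, none of them isolated, and with an $r$-partition using the colors $1,\dots,r$. Let $H$ be an $r$-graph in which the vertices of each edge are ordered. Let $(H_\omega)_{\omega\in\Omega}$ be a nonempty finite family of subhypergraphs such that each edge of $H$ lies in at least $\alpha|\Omega|$ of them.

If $\chi(H)>4r^3f/\alpha+1$, then some $H_\omega$ has the following property. For every set $S$ of at most $f$ vertices, it contains a copy of $T$ avoiding $S$ in which the vertex of color $i$ is in position $i$ in every edge.
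\end{lemma}

\begin{proof}
For each $\omega$, run the following process on $H_\omega$. Suppose that a vertex $v$ is in position $i$ in some remaining edge, and that all remaining edges with $v$ in position $i$ meet a set $C\not\ni v$ of size at most $2f$. Then delete these edges and draw an arc from $v$ to each vertex of $C$. Each pair $(v,i)$ is treated at most once, so the resulting digraph $D_\omega$ has outdegrees at most $2rf$.

Suppose that for some $\omega$ the process stops with edges remaining. Then a vertex in position $i$ of a remaining edge is also in position $i$ of a remaining edge that avoids any $2f$ other prescribed vertices. Applying this twice, to two different vertices, gives a remaining edge that avoids any $2f$ prescribed vertices. We can therefore start each component of $T$ on new vertices and add its edges one at a time, always avoiding $S$. This gives the required copy.

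Otherwise, for every $\omega$, each edge of $H_\omega$ contains an arc of $D_\omega$. Let $D$ consist of the arcs that lie in at least $\alpha|\Omega|/r^2$ of the digraphs $D_\omega$. Then every edge of $H$ contains an arc of $D$, and $D$ has outdegrees at most $2r^3f/\alpha$. A greedy coloring of the underlying graph of $D$ gives $\chi(H)\le4r^3f/\alpha+1$, a contradiction.
\end{proof}

The next lemma shows that the density $1/r$ in the construction cannot be increased. For a set $U_i$, write $p_i(v)=|N(v)\cap U_i|/|U_i|$.

\begin{lemma}\label{lem:key}
For every $0<\sigma<1$ there are $\xi>0$, $K$, and $\ell_0$ such that the following holds for every $r$-graph $H$. Let $U_2,\dots,U_r$ be disjoint sets of size $\ell\ge\ell_0$ which are pairwise $\xi$-regular with density at least $\sigma$ in $\Gamma$. Let $A\subseteq V(H)$ satisfy $\chi(H[A])>K$, and suppose that every $v\in A$ satisfies
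\[
p_i(v)\ge\sigma\quad\text{for }2\le i\le r,\qquad\qquad\prod_{i=2}^{h+1}p_i(v)\ge\frac1r+\sigma .
\]
Then $G^+\subseteq H$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform measure on $U_2\times\dots\times U_r$. Put $S_v=\prod_{i=2}^r(N(v)\cap U_i)$ and $S(O)=\bigcap_{v\in O}S_v$. Let $a=\sigma^{r-1}/r$, and take $t$ and $b$ from Lemma~\ref{lem:events} applied to $a/2$.

We first choose sets $O_1,O_2,\dots$, each of $f$ vertices, one of which will receive the isolated vertices of $G[V_1]$. Call a point \emph{covered} if it lies in $S(O_j)$ for a set $O_j$ already chosen. As long as at least $t$ vertices $v\in A$ have an uncovered part of $S_v$ of measure at least $a/2$, Lemma~\ref{lem:events} gives a new set $O_j$ that increases the covered measure by at least $b$. The process thus stops with $q\le1/b$ sets. After discarding fewer than $t$ vertices from $A$, we have
\begin{equation}\label{eq:cover}
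\mu\Big(S_v\setminus\bigcup_{j\le q}S(O_j)\Big)<\frac a2\qquad\text{for all }v\in A.
\end{equation}
Put $\sigma'=ab/4$ and $p_{ij}(v)=|N(v)\cap N(O_j)\cap U_i|/\ell$. Partition $A$ according to the values $\lfloor p_{ij}(v)/\sigma'\rfloor$. The number of classes is bounded in terms of $\sigma$ and $G$. By taking $K$ large, we may therefore find a class $A'$ with $\chi(H[A'])$ as large as we need.

Let $e$ be an edge of $H[A']$. The $r$ sets $\prod_{i=2}^{h+1}(N(v)\cap U_i)$ with $v\in e$ have total density at least $1+r\sigma$ in $U_2\times\dots\times U_{h+1}$. So two of them, belonging to vertices $x_e$ and $y_e$, intersect in a set of density at least $r\sigma/\binom r2\ge\sigma/r$. Order $e$ with $x_e$ first and $y_e$ second. The set
\[
\Sigma_e=\{(u_2,\dots,u_r)\in S_{x_e}:u_2,\dots,u_{h+1}\in N(y_e)\}
\]
has measure at least $a$. By \eqref{eq:cover}, some $j$ satisfies $\mu(\Sigma_e\cap S(O_j))\ge ab/2=2\sigma'$. This intersection is a product set, so each of its factors has density at least $2\sigma'$. Therefore
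\begin{equation}\label{eq:targets}
\begin{aligned}
|N(x_e)\cap N(y_e)\cap N(O_j)\cap U_i|&\ge2\sigma'\ell&&\text{for }2\le i\le h+1,\\
p_{ij}(x_e)\ge2\sigma'\quad\text{and}\quad p_{ij}(y_e)&\ge\sigma'&&\text{for }2\le i\le r.
\end{aligned}
\end{equation}
The last inequality holds because $x_e$ and $y_e$ lie in the same class $A'$.

Let $\Omega$ be the set of pairs $(j,\omega)$, where $1\le j\le q$ and $\omega$ is a map on $V_2\cup\dots\cup V_r$ sending each $V_i$ into $U_i$. Call $(j,\omega)$ \emph{good for $e$} if
\begin{itemize}
\item $\omega$ is an embedding of $G-V_1$ in $\Gamma$ with image in $N(O_j)$;
\item $\omega(u)\in N(x_e)$ whenever $u$ has a neighbor in $X$;
\item $\omega(u)\in N(y_e)$ whenever $u$ has a neighbor in $Y$.
\end{itemize}
By \eqref{eq:thin} and \eqref{eq:targets}, for some $j$ these conditions leave each $u$ a target set of size at least $\sigma'\ell$. Take $\xi$, $\alpha$, and $\ell_0$ from Theorem~\ref{thm:count} for $G-V_1$, $\sigma$, and $\sigma'$. Then at least $\alpha b|\Omega|$ pairs are good for $e$.

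Let $T$ be the expansion of the forest $G[X\cup Y]$, with an $r$-partition giving color $1$ to $X$ and color $2$ to $Y$. Apply Lemma~\ref{lem:forest} to $H[A']$, where the subhypergraph indexed by $(j,\omega)$ consists of the edges for which $(j,\omega)$ is good. Let $(j,\omega)$ be the resulting pair.

Embed $G-V_1$ by $\omega$, and send the isolated vertices of $G[V_1]$ to distinct vertices of $O_j$; note that $O_j$ is disjoint from $N(O_j)$. Then embed $T$ by Lemma~\ref{lem:forest}, avoiding the vertices already used. Each vertex of $X$ is sent to some $x_e$, and each vertex of $Y$ to some $y_e$, with $(j,\omega)$ good for $e$. So every edge of $G$ outside $G[V_1]$ is sent to a heavy pair. Extending these pairs greedily completes a copy of $G^+$.
\end{proof}

The last ingredient is an extremal inequality for graphs. It will show that the class sizes in the construction are optimal.

\begin{lemma}\label{lem:cliques}
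Let $0<\rho\le1/r$ and $c=1/(r-1+\rho)$. Let $R$ be a $K_{r+1}$-free graph on $m$ vertices, and let $Z\subseteq V(R)$ be such that $R[Z]$ is $K_r$-free and $|Z|\ge(r-1)cm$. Then the vertices of $Z$ lie on average in at most $\rho(cm)^{r-1}$ copies of $K_r$.
\end{lemma}

\begin{proof}
Write $|Z|=(r-1)tm$ and $|V(R)\setminus Z|=dm$. Then
\[
t\ge c\ge\frac r{r^2-r+1}\qquad\text{and}\qquad d=1-(r-1)t\le\rho c\le\frac tr .
\]
Give each copy $Q$ of $K_r$ the weight $|Q\cap Z|$. We must bound the total weight.

By Zykov's theorem, $R[Z]$ has at most $(tm)^{r-1}$ copies of $K_{r-1}$. Call $w\notin Z$ \emph{full} if its neighborhood contains more than $(tm)^{r-1}/2$ of them. Two full vertices have a common $K_{r-1}$ in their neighborhoods, so they are not adjacent.

Every $Q$ has a vertex outside $Z$. If it has exactly one, charge its weight to that vertex. Otherwise charge its weight to a vertex of $Q\setminus Z$ that is not full. We claim that each $w\notin Z$ receives at most $(r-1)(tm)^{r-1}$. This is clear if $w$ is full.

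If $w$ is not full, it receives at most $(r-1)(tm)^{r-1}/2$ from cliques of the first kind. A clique of the second kind has weight at most $r-2$. It consists of $w$, a neighbor $w'\notin Z$, and a $K_{r-2}$ in the common neighborhood of $w$ and $w'$, which is $K_{r-1}$-free. By Zykov's theorem, these cliques contribute at most $(r-2)\,dm\,(m/(r-2))^{r-2}$. Since $d\le t/r$, the claim follows from
\begin{equation}\label{eq:num}
\frac{2(r-2)}{r(r-1)}\le\big((r-2)t\big)^{r-2}.
\end{equation}
The right side of \eqref{eq:num} is at least $\big(1+\frac{r+1}{r(r-2)}\big)^{-(r-2)}$. For $r=3$ and $r=4$ this equals $3/7$ and $64/169$, while the left side is $1/3$. For $r\ge5$ it is at least $e^{-(r+1)/r}\ge e^{-6/5}>3/10$, while the left side is at most $3/10$. This proves the claim.

The total weight is thus at most $dm(r-1)(tm)^{r-1}=|Z|\,d\,t^{r-2}m^{r-1}$. The function $(1-(r-1)t)\,t^{r-2}$ is decreasing for $t\ge(r-2)/(r-1)^2$, and $c\ge1/r>(r-2)/(r-1)^2$. Hence $d\,t^{r-2}\le\rho c^{r-1}$, as required.
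\end{proof}

We now combine these lemmas. As in~\cite{Lyle,ABGKM}, we sort the vertices by their degrees into the parts of a regular partition.

\begin{lemma}\label{lem:upper}
Let $\rho=r^{-(r-1)/h}$. Then $\dc(G^+)\le\tau(\rho)$.
\end{lemma}

\begin{proof}
Put $c=1/(r-1+\rho)$ and $\gamma=\rho c^{r-1}=\tau(\rho)/(r-1)!$. Fix $\epsilon>0$, and let $H$ be a $G^+$-free $r$-graph on $n$ vertices with $\delta(H)\ge(\gamma+2\epsilon)n^{r-1}$. We must bound $\chi(H)$ in terms of $G$ and $\epsilon$, so we may assume that $n$ is large. Choose $\sigma$ small in terms of $r$ and $\epsilon$. Then choose $\xi\le\sigma$ small and $K$ large in terms of $G$ and $\sigma$. The constants in $O(\sigma)$ below depend only on $r$.

At most $fn^{r-1}$ edges of $H$ contain a pair that is not heavy. Call a vertex \emph{exceptional} if it lies in more than $\epsilon n^{r-1}$ of these edges. There are at most $rf/\epsilon$ exceptional vertices, and
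\begin{equation}\label{eq:Kr}
\text{every other vertex lies in at least $(\gamma+\epsilon)n^{r-1}$ copies of $K_r$ in $\Gamma$.}
\end{equation}
Apply Theorem~\ref{thm:reg} to $\Gamma$, obtaining parts $U_0,\dots,U_m$ with $m\le M$ and $|U_i|=\ell$ for $i\ge1$. Let $R$ be the graph on $\{1,\dots,m\}$ whose edges are the $\xi$-regular pairs of density at least $\sigma$. Call an edge of $\Gamma$ \emph{bad} if it does not join two parts that are adjacent in $R$. There are at most $4\sigma n^2$ bad edges.

Partition the non-exceptional vertices according to the vector $(\lfloor p_i(v)/\sigma\rfloor)_{1\le i\le m}$. There are at most $(1/\sigma+1)^M$ classes, so it suffices to prove that every class $A$ has $\chi(H[A])\le K$. Suppose that some class $A$ does not. Choose multiples $p_i$ of $\sigma$ with $p_i\le p_i(v)<p_i+\sigma$ for all $v\in A$, and let $Z=\{i:p_i\ge\sigma\}$.

\medskip\noindent\textbf{Claim 1:} $R$ is $K_{r+1}$-free and $R[Z]$ is $K_r$-free.

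\smallskip
A copy of $K_{r+1}$ in $R$ gives $G\subseteq\Gamma$ by Theorem~\ref{thm:count}, and hence $G^+\subseteq H$. Suppose next that $Q\subseteq Z$ is a copy of $K_r$. For $v\in A$, the set $\prod_{i\in Q}(N(v)\cap U_i)$ has density at least $\sigma^r$. Since $|A|>K$, Lemma~\ref{lem:events} gives a set $O$ of $f$ vertices with $|N(O)\cap U_i|\ge b\ell$ for all $i\in Q$, where $b>0$ depends only on $\sigma$ and $G$. Embed one color class of an $(r+1)$-coloring of $G$ in $O$, and embed the others in the sets $N(O)\cap U_i$ by Theorem~\ref{thm:count}. Again $G\subseteq\Gamma$, a contradiction.

\medskip\noindent\textbf{Claim 2:} $|Z|\ge(r-1)cm$.

\smallskip
Write $|Z|=(r-1)tm$ and fix $v\in A$. Let $Q$ be a copy of $K_{r-1}$ in $R$. If $Q\not\subseteq Z$, then $\prod_{i\in Q}p_i(v)<\sigma$. If $Q\subseteq Z$, then by Lemma~\ref{lem:key} any $h$ of the numbers $p_i$ with $i\in Q$ have product less than $1/r+\sigma$. As $h$ is $1$ or $r-1$, this gives
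\[
\prod_{i\in Q}p_i(v)\le(1/r+\sigma)^{(r-1)/h}+O(\sigma)=\rho+O(\sigma).
\]
By Claim 1 and Zykov's theorem, at most $(tm)^{r-1}$ of the cliques $Q$ lie in $Z$. Also, at most $4\sigma n^{r-1}$ copies of $K_{r-1}$ in $N(v)$ contain a bad edge. Using \eqref{eq:Kr} and $m\ell\le n$, we obtain
\[
\rho c^{r-1}+\epsilon\le\rho t^{r-1}+O(\sigma).
\]
Since $\sigma$ is small in terms of $\epsilon$, it follows that $t\ge c$. This proves the claim.

\medskip
Finally, let $U=\bigcup_{i\in Z}U_i$. By Claim 2 and $(r-1)c\ge6/7$, we have $|U|\ge n/2$. Count the pairs $(v,Q)$ in which $Q$ is a copy of $K_r$ in $\Gamma$ and $v\in Q\cap U$. At most $4r\sigma n^r$ pairs have a bad edge in $Q$. By Lemma~\ref{lem:cliques}, the number of other pairs is at most $\ell^r|Z|\gamma m^{r-1}\le\gamma n^{r-1}|U|$. Comparing with \eqref{eq:Kr} gives
\[
(|U|-rf/\epsilon)(\gamma+\epsilon)n^{r-1}\le\gamma n^{r-1}|U|+4r\sigma n^r .
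\]
This is false for small $\sigma$ and large $n$, and the proof is complete.
\end{proof}

It remains to deduce the theorems of Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For (a), the lower bound is Lemma~\ref{lem:lower}(iii). Mubayi~\cite{Mub} proved that $K_{r+1}^+$ has Tur\'an density $r!/r^r$. The $r$-graph $G^+$ is contained in a blowup of $K_{r+1}^+$, and blowing up does not change the Tur\'an density~\cite{ES2}. The upper bound follows, because the chromatic threshold is at most the Tur\'an density.

For (b), apply Lemma~\ref{lem:upper} with $h=r-1$. The graph $K_{r+1}$ has a forest partition with $|V_1|=2$, and Lemma~\ref{lem:lower}(ii) gives equality for it.

For (c), the upper bound is Lemma~\ref{lem:upper} with $h=1$. Suppose that every edge of $G$ lies in a triangle. We show that $G^+$ is neither MTN $r$-partite nor unifoliate $r$-partite, so that Lemma~\ref{lem:lower}(i) gives equality.

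Let $V_1,\dots,V_r$ be a partition of $V(G^+)$ in which $G^+[V_1]$ is a hyperforest and every other edge has one vertex in each class. Since $\chi(G)>r$, some edge $xy$ of $G$ lies within a class, and so its expansion lies inside $V_1$. Let $xyz$ be a triangle. The expansions of its three edges form a cycle, so $z\notin V_1$. This cycle has exactly one edge in $V_1$ and meets only one component of $G^+[V_1]$, which violates the unifoliate condition. Moreover, $z$ shares an edge with both $x$ and $y$, and these two vertices have different colors in every $r$-partition of their component. This violates the MTN condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement is Lemma~\ref{lem:lower}(i). For the second, consider the graph $G_r$ from Section~\ref{sec:intro}. In a proper $r$-coloring both $x$ and $y$ would receive the color of $o$, so $\chi(G_r)>r$.

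Let $V_1=\{o,x,y\}$ and $V_2=\{u\}$, and let each of $V_3,\dots,V_r$ consist of one of the remaining vertices from each copy of $K_{r+1}$. This is a forest partition, so $\chi(G_r)=r+1$. It is thin, because $xy$ is the only edge in $V_1$ and $u$ is the only common neighbor of $x$ and $y$.

The vertex $u$ is adjacent to all other vertices and $G_r-u$ has no isolated vertex, so every edge of $G_r$ lies in a triangle. By Theorem~\ref{thm:exp}(c) and its proof, $G_r^+$ is not unifoliate $r$-partite and $\dc(G_r^+)=\lambda_r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABGKM} P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa, and R.~Morris. The chromatic thresholds of graphs. \emph{Adv. Math.}, 235:261--295, 2013.
\bibitem{AFL} N.~Alon, P.~Frankl, and L.~Lov\'asz. The chromatic number of Kneser hypergraphs. \emph{Trans. Amer. Math. Soc.}, 298:359--370, 1986.
\bibitem{BBHLM} J.~Balogh, J.~Butterfield, P.~Hu, J.~Lenz, and D.~Mubayi. On the chromatic thresholds of hypergraphs. \emph{Combin. Probab. Comput.}, 25:172--212, 2016.
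\bibitem{BL} J.~Balogh and J.~Lenz. Hypergraphs with zero chromatic threshold. arXiv:1307.7363, 2013.
\bibitem{Dold} A.~Dold. Simple proofs of some Borsuk--Ulam results. \emph{Contemp. Math.}, 19:65--69, 1983.
\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits. On a valence problem in extremal graph theory. \emph{Discrete Math.}, 5:323--334, 1973.
\bibitem{ES2} P.~Erd\H{o}s and M.~Simonovits. Supersaturated graphs and hypergraphs. \emph{Combinatorica}, 3:181--192, 1983.
\bibitem{GW} L.~Gishboliner and L.~Wei. A characterization of uniform hypergraphs having chromatic threshold 0. arXiv:2612.14146, 2026.
\bibitem{KS} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, pages 295--352. Bolyai Society, 1996.
\bibitem{LRSS} H.~Liu, C.~Reiher, M.~Sharifzadeh, and K.~Staden. Geometric constructions for Ramsey--Tur\'an theory. arXiv:2103.10423, 2021.
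\bibitem{LT} T.~\L{}uczak and S.~Thomass\'e. Coloring dense graphs via VC-dimension. arXiv:1007.1670, 2010.
\bibitem{Lyle} J.~Lyle. On the chromatic number of $H$-free graphs of large minimum degree. \emph{Graphs Combin.}, 27:741--754, 2011.
\bibitem{Mub} D.~Mubayi. A hypergraph extension of Tur\'an's theorem. \emph{J. Combin. Theory Ser. B}, 96:122--134, 2006.
\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Chromatically optimal rigid graphs. \emph{J. Combin. Theory Ser. B}, 46:133--141, 1989.
\bibitem{Tho} C.~Thomassen. On the chromatic number of triangle-free graphs of large minimum degree. \emph{Combinatorica}, 22:591--596, 2002.
\bibitem{Zykov} A.~A. Zykov. On some properties of linear complexes. \emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.
\end{thebibliography}

\end{document}
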